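\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nottingham algebras in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the infinite-dimensional thin Lie algebras whose second diamond has degree $q>3$, a power of the odd characteristic $p$.

The list given by Avitabile, Caranti and Mattarei for $p>3$ and $q>5$ omits an infinite family of soluble algebras, which we construct. With that family added the list is complete, and it extends to all remaining cases with one more algebra for $q=5$ and one more family for $p=3$.
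\end{abstract}

\maketitle

\section{Introduction}

This paper determines all \emph{Nottingham algebras}, over any field of odd characteristic $p$. They are named after the graded Lie algebra of the Nottingham group, and they belong to the class of \emph{thin algebras}. The homogeneous components of a thin algebra have dimension one or two, and those of dimension two are its \emph{diamonds}. A thin algebra is a Nottingham algebra if its second diamond has degree $q>3$, where $q$ is a power of $p$. This is the range adopted in~\cite[Section~2]{AM07}. Much of the later literature assumes $p>3$ and $q>5$, because exceptions were known to occur otherwise.

The \emph{regular} Nottingham algebras have a diamond, possibly a degenerate one, in each degree congruent to $1$ modulo $q-1$. They were constructed in~\cite{Car97,Avi,AM07,AM14}, and uniqueness results for them are in~\cite{Car97,Car99,CM04,AM22}. Young~\cite{You} found several irregular families, two of which come from algebras of maximal class. For $p>3$ he classified the algebras whose third diamond, if any, occurs after degree $2q-1$. Building on this work and on~\cite{AMdist}, Avitabile, Caranti and Mattarei~\cite[Theorem~6.1]{ACM} stated a classification for $p>3$ and $q>5$.

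Our main result, Theorem~\ref{thm:main}, corrects that classification and removes both restrictions. First, for every $q$ and every power $r>1$ of $p$ there is a soluble Nottingham algebra $\mathcal L(q,r)$ that is missing from the list in~\cite{ACM}. We have not found these algebras in the literature. Second, for $q=5$ the only further algebra is the loop algebra of type $A_2$ of~\cite{CMNS}. Third, for $p=3$ the only further algebras form a family $\mathcal E(q,r)$, indexed by powers $r$ of $3$.

The exceptions in small characteristic have a history, which we take from~\cite[Section~2]{AM07}. Young noted that the algebra of type $A_2$ is the only one with $q=5$ whose second chain is too short. On computational evidence he also described a family $T(q,r)$ in characteristic three, and Mattarei constructed that family from Hamiltonian algebras. The reported features of $T(q,r)$ match those of $\mathcal E(q,r)$, so we claim no novelty for the existence of these algebras. What we prove is that there are no others. The case $q=3$ is not treated here. It belongs to the study of thin algebras with second diamond in degree three, where even consecutive diamonds can occur.

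Our proof is uniform in $p$ and $q$. It uses none of the earlier classification results, only the three basic facts collected in Theorem~\ref{thm:quoted}. In Section~\ref{sec:grading} we pack each chain of the algebra into a generating function, so that Lie products become polynomials in two variables. This is a truncated form of the $\la$-bracket calculus of Lie conformal algebras~\cite{Kac}. Polynomials were used in a different way to study chain lengths in~\cite{MatChains}. Sections~\ref{sec:regular} and~\ref{sec:other} construct the algebras, and Section~\ref{sec:main} states the classification. Sections~\ref{sec:infinite}--\ref{sec:long} treat the three possibilities for the third diamond. The proofs of two technical propositions are postponed to Section~\ref{sec:gc}.

\section{Nottingham algebras and their diamonds}\label{sec:types}

Throughout, $F$ is a field of odd characteristic $p$, and $q>3$ is a power of $p$. A \emph{thin algebra} is an infinite-dimensional graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ over $F$, with $\dim L_1=2$, that has the \emph{covering property}: $[L_1,z]=L_{i+1}$ for all $0\ne z\in L_i$. Isomorphisms are understood to be graded.

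\begin{definition}
A \emph{Nottingham algebra} is a thin algebra in which $L_q$ is the first two-dimensional component after $L_1$.
\end{definition}

We need the following known facts. All three are recalled in~\cite[Section~2]{AM07}, where (c) is also proved.

\begin{theorem}\label{thm:quoted}
Let $L$ be a Nottingham algebra, and let $v$ span $L_{q-1}$.
\begin{itemize}
\item[(a)] \cite{CJ} Some nonzero $y\in L_1$ centralizes $L_2,\dots,L_{q-2}$.
\item[(b)] \cite{MatSand} No two consecutive components of $L$ are diamonds.
\item[(c)] \cite{Car97} There is $x\in L_1\setminus Fy$ with $[x,[x,v]]=0=[y,[y,v]]$ and $[x,[y,v]]=-2[y,[x,v]]$. The lines $Fx$ and $Fy$ are unique.
\end{itemize}
\end{theorem}

Put $\partial=\ad x$. The derivation $\partial^q$ kills $x$ and $y$, so $\partial^q=0$.

Following~\cite{CM04}, if $w$ spans $L_{m-1}$ we say that $L_m$ has \emph{type} $b\in F$ when
\[
\partial^2w=0=[y,[y,w]]\quad\text{and}\quad(1-b)[y,\partial w]=b\,\partial[y,w].
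\]
For type $\infty$ the last relation is replaced by $[y,\partial w]=-\partial[y,w]$. Thus $L_q$ has type $-1$. Components of type $0$ or $1$ are one-dimensional, and are called \emph{fake diamonds}. Two-dimensional components are \emph{genuine} diamonds.

Let $I_n$ be the ideal spanned by the Lie monomials of degree at least $n$ in $y$. The quotients $\bar I_n=I_n/I_{n+1}$ form a Lie algebra $\bar I=\bigoplus_{n\ge1}\bar I_n$, on which $\partial$ acts as a derivation. Since $\partial^q=0$, each $L/I_n$ has finite dimension, and so $I_n\ne0$. Let $s_n$ be the least degree occurring in $I_n$. Put
\[
d_n=\dim\bar I_n,\qquad c_n=q-d_n,\qquad k_n=q-(s_{n+1}-s_n).
\]

\begin{lemma}\label{lem:chains}
We have $0\le k_n\le q-1$. Also, $c_n=k_n-1$ if $L_{s_{n+1}}$ is a genuine diamond, and $c_n=k_n$ otherwise. There are $u_n\in I_n\cap L_{s_n}$, with $u_1=y$, such that the elements $\partial^ju_n$ for $0\le j<d_n$ form a basis of $\bar I_n$. With $w_n=\partial^{q-1-k_n}u_n$, the following relations hold in $\bar I$ for certain $\gamma_n\in F$:
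\begin{equation}\label{eq:rel}
\begin{gathered}
\partial^{d_n}u_n=0,\qquad [y,\partial^ju_n]=0\quad\text{for }j<q-1-k_n,\\
[y,w_n]=u_{n+1},\qquad[y,\partial w_n]=\gamma_n\partial u_{n+1}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The ideal $I_{n+1}$ is spanned by the elements $\partial^j[y,a]$ with $a\in I_n$. Hence $s_{n+1}>s_n$, and $I_{n+1}\cap L_{s_{n+1}}=[y,I_n\cap L_{s_{n+1}-1}]$. This space is one-dimensional by Theorem~\ref{thm:quoted}(b).

If $u_n$ spans $I_n\cap L_{s_n}$, the covering property shows that $u_n$ generates the ideal $I_n$, and that $I_n=Fu_n+\sum_{i>s_n}L_i$. So $u_n$ generates $\bar I_n$ under $\partial$, and $d_n\le q$. The degrees occurring in $\bar I_n$ are $s_n,\dots,s_{n+1}-1$, together with $s_{n+1}$ when $\dim L_{s_{n+1}}=2$. Thus $w_n$ spans $I_n\cap L_{s_{n+1}-1}$. We set $u_{n+1}=[y,w_n]$, and the relations follow by comparing degrees.
\end{proof}

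We take $\gamma_n=0$ if $\partial w_n$ or $\partial u_{n+1}$ vanishes in $\bar I$. By Theorem~\ref{thm:quoted} we have $k_1=1$, $c_1=0$ and $\gamma_1=-1/2$.

\section{The double grading and its generating functions}\label{sec:grading}

Let $\Lambda=F[\la,\mu,\nu]/(\la^q,\mu^q,\nu^q)$. The defining ideal is generated by the $q$th powers of any three independent linear forms. We write $\si$ for the sum of the variables at hand. So $\si=\la+\mu$ in a polynomial in two variables, and $\si=\la+\nu+\mu$ in a polynomial in three. In $\bar I\otimes\Lambda$ set
\[
u_n(\la)=\sum_{j=0}^{q-1}\la^{q-1-j}\,\partial^ju_n .
\]
This element is divisible by $\la^{c_n}$, its annihilator is $\la^{d_n}\Lambda$, and $\partial u_n(\la)=\la u_n(\la)$. Put $K_n=k_1+\dots+k_{n-1}$.

\begin{lemma}\label{lem:P}
There are homogeneous polynomials $P_{m,n}(\la,\mu)$ of degree $K_{m+n}-K_m-K_n$, unique modulo $(\la^q,\mu^q,\si^{d_{m+n}})$, such that
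\[
[u_m(\la),u_n(\mu)]=P_{m,n}(\la,\mu)\,u_{m+n}(\la+\mu).
\]
For $P_{1,n}$ one may take $P_n=\mu^{k_n}+\gamma_n\si\mu^{k_n-1}$.
\end{lemma}

\begin{proof}
Write $d=d_{m+n}$, and write the bracket as $\sum_{j<d}\alpha_j\partial^ju_{m+n}$. Since $\partial$ acts on it as multiplication by $\si$, we have $\alpha_{j-1}=\si\alpha_j$ and $\si\alpha_0=0$. Hence $\si^d\alpha_{d-1}=0$, so $\alpha_{d-1}=\si^{q-d}P_{m,n}$ for some $P_{m,n}$. If the variables are given degree one, then $u_n(\la)$ is homogeneous of degree $s_n+q-1$. This gives the degree of $P_{m,n}$.

Now write $P_{1,n}=\sum_i\beta_i\si^i\mu^{k_n-i}$. Comparing coefficients of $\la^{q-1}$ gives $[y,u_n(\mu)]=\sum_i\beta_i\mu^{k_n-i}\partial^iu_{n+1}$. The last claim follows from~\eqref{eq:rel}.
\end{proof}

A polynomial of negative degree is understood to be zero. We rescale the $u_n$ freely, so each $P_n$ matters only up to a nonzero scalar. We always take $P_1=\la-\mu$. The Jacobi identity becomes
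\begin{multline}\label{eq:J}
P_{l,m}(\la,\nu)\,P_{l+m,n}(\la+\nu,\mu)\\
\equiv P_{l,m+n}(\la,\nu+\mu)\,P_{m,n}(\nu,\mu)-P_{l,n}(\la,\mu)\,P_{m,l+n}(\nu,\la+\mu)
\end{multline}
in $\Lambda/\si^{d_{l+m+n}}\Lambda$. We call this $J(l,m,n)$, and abbreviate $J(1,m,n)$ to $J(m,n)$. The next result is proved in Section~\ref{sec:gc}.

\begin{prop}\label{prop:local}
For every $n$ we have $k_n\le3$, and $\gamma_n\ne0$ exactly when $L_{s_{n+1}}$ is a genuine diamond. Moreover:
\begin{itemize}
\item[(a)] if $\gamma_n=0$ then $k_{n+1}\le2$;
\item[(b)] if $\gamma_n\ne0$ then either $k_{n+1}\le1$, or $\gamma_n=-1/2$, $k_{n+1}=3$ and $\gamma_{n+1}=-2$;
\item[(c)] one may take for $P_{2,n}$ the polynomial defined by
\begin{equation}\label{eq:P2}
\la P_{2,n}=P_{n+1}(\la,\mu)P_n(0,\mu)-P_n(\la,\mu)P_{n+1}(0,\si).
\end{equation}
\end{itemize}
\end{prop}

In particular $c_n\le2$ and $d_n\ge3$. Up to a scalar, $P_n=\mu^{c_n}\ell_n$, where either $\ell_n=1$, or $\ell_n=b\la+a\mu$ with $b\ne0$ and $b\ne a$. In the latter case $L_{s_{n+1}}$ is a genuine diamond. The only possible cubic $P_n$ is $\mu^2(2\la+\mu)$.

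\begin{cor}\label{cor:determined}
The relations~\eqref{eq:rel} hold in $L$. Hence $L$ is graded by the degrees in $x$ and in $y$, and the sequence $(P_n)$, taken up to scalars, is a complete invariant of $L$.
\end{cor}

\begin{proof}
For reasons of degree, $\partial^{d_n}u_n=\alpha\,\partial^{k_n-c_n}u_{n+1}$ in $L$ for some $\alpha\in F$. Applying $\partial^{c_n}$ gives $\alpha\,\partial^{k_n}u_{n+1}=0$. So $\alpha=0$ provided $k_n<d_{n+1}$. As $d_{n+1}\ge q-2$, this can only fail for $q=5$ and $k_n=3$. But then $\gamma_n=-2\ne-1/2$, so $k_{n+1}\le1$ and $d_{n+1}\ge4$.

The other relations have degree at most $s_{n+1}+1$, which is less than $s_{n+2}$. They therefore hold in $L$. Together the relations give the action of the generators on a basis of $L$.
\end{proof}

The following is also proved in Section~\ref{sec:gc}.

\begin{prop}\label{prop:linear}
If $k_2\le1$ then $k_n\le2$ for all $n$, and $k_{n+1}=2$ only if $P_n=1$.
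\end{prop}

Assume $k_2\le1$ for the rest of this section. Put $\delta_n=1$ if $k_n=2$, and $\delta_n=0$ otherwise. Define
\begin{equation}\label{eq:R}
R_{m,n}=\si^{\delta_{m+n}}\la^{-\delta_m}\mu^{-\delta_n}P_{m,n},\qquad T_n=R_{1,n},\qquad S_n=R_{2,n}.
\end{equation}
Each $T_n$ is now $1$ or a linear form. We have $\delta_{n+1}=1$ exactly when $T_n$ is a multiple of $\si$. In that case $T_{n+1}$ is linear and is not a multiple of $\si$.

\begin{definition}
The \emph{type sequence} $(\tau_n)_{n\ge1}$ of $L$ is defined as follows. According as $T_n$ is a multiple of $b\la+\mu$, of $\la$, or of $1$, we set $\tau_n=b$, $\tau_n=\infty$, or $\tau_n=*$.
\end{definition}

The type sequence determines $(P_n)$, and hence $L$. To read it in the usual language, put $g_n=s_n+q-1-\delta_n$, so that $g_1=q$. If $\tau_n\ne*$, then $L_{g_n}$ is a diamond of type $\tau_n$, and $g_{n+1}=g_n+q-1$. If $\tau_n=*$, then $L_{g_n}$ is a fake diamond of type $1$, and $g_{n+1}=g_n+q$.

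The degree of $R_{m,n}$ is $\sum_{i=n}^{n+m-1}\deg T_i-\sum_{i=1}^{m-1}\deg T_i$. We call $[n,n+m-1]$ the \emph{window} of $R_{m,n}$. In low degree the truncation in~\eqref{eq:J} can be ignored.

\begin{lemma}\label{lem:exact}
Define $R_{m,n}$ by~\eqref{eq:R}, for any $\delta_n\in\{0,1\}$ such that $c_n-\delta_n\in\{0,1\}$ for all $n$.
\begin{itemize}
\item[(a)] If $\deg R_{m,n}+\delta_m\le q-3$, then $R_{m,n}$ is a uniquely determined polynomial. It is divisible by $\la^{c_m-\delta_m}$, and $R_{m,n}(\la,\mu)=-R_{n,m}(\mu,\la)$.
\item[(b)] Write $J(l,m,n)$ with $R$ in place of $P$, and let $h$ be the degree of its terms. If $h+\delta_l+\delta_m\le q-3$, then it is an equality in $F[\la,\mu,\nu]$. Both factors of each nonzero term are uniquely determined polynomials.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hypothesis gives $\deg P_{m,n}+c_{m+n}<q$. So $P_{m,n}$ is unique, and antisymmetry holds exactly. The polynomial $\si^{c_{m+n}}P_{m,n}$ is a coefficient of $[u_m(\la),u_n(\mu)]$, and so it is divisible by $\la^{c_m}\mu^{c_n}$ in $\Lambda$. Its degree is less than $q$, so $P_{m,n}$ is divisible by $\la^{c_m}\mu^{c_n}$ as a polynomial.

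(b) The degree $D$ of~\eqref{eq:J} satisfies $D+c_{l+m+n}<q$, so~\eqref{eq:J} is an equality. Consider a nonzero term, say $P_{l,m+n}P_{m,n}$. The proof of (a) applies to the first factor, and shows that its degree is at least $c_{m+n}$. Then $\deg P_{m,n}+c_{m+n}\le D<q$, so the same proof applies to the second factor. Now multiply by $\si^{\delta_{l+m+n}}\la^{-\delta_l}\nu^{-\delta_m}\mu^{-\delta_n}$.
\end{proof}

In Sections~\ref{sec:infinite}--\ref{sec:long}, $J$ always refers to the identity written with the $R_{m,n}$. Every instance used there has $h\le2$ and $\delta_l=\delta_m=0$, except in Proposition~\ref{prop:three}, where $q\ge9$. Antisymmetry is used only in degree at most one. So Lemma~\ref{lem:exact} applies even for $q=5$. The main identity is $J(m,n)$, which reads
\[
T_m(\la,\nu)R_{m+1,n}(\la+\nu,\mu)=T_{m+n}(\la,\nu+\mu)R_{m,n}(\nu,\mu)-T_n(\la,\mu)R_{m,n+1}(\nu,\la+\mu).
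\]
When we take $\la,\mu,\si$ as independent variables, the factor $R_{m+1,n}(\la+\nu,\mu)$ is free of $\la$. Setting $\nu=0$ in $J(1,n)$ gives the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
T_n&T_{n+1}&S_n\\\hline
b\la+a\mu&b'\la+a'\mu&a(b'-a')\mu-a'b\si\\
b\la+a\mu&1&-b\\
1&b'\la+a'\mu&b'-a'\\
1&1&0
\end{array}
\end{equation}

\section{Regular Nottingham algebras}\label{sec:regular}

Suppose an algebra generated by $x$ and $y$ has a basis consisting of $x$ and elements $\partial^ju_n$ that satisfy~\eqref{eq:rel}. Suppose also that $k_1=1$, that $\gamma_1\ne0$, that $k_n\le q-2$, and that $\gamma_n\ne0$ whenever $\partial w_n\ne0$. Then it is a Nottingham algebra. Indeed, the relations are homogeneous. On a diamond $\langle\partial w_n,u_{n+1}\rangle$, the element $x$ kills only the first basis element and $y$ kills only the second, which gives the covering property.

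Let $O=F[\ee;q]$ be the divided power algebra. It has basis $\ee^{(i)}$ for $0\le i<q$, product $\ee^{(i)}\ee^{(j)}=\binom{i+j}{i}\ee^{(i+j)}$, and the derivation $\partial f=f'$ given by $\ee^{(i)}\mapsto\ee^{(i-1)}$. For $f,g\in O$ put $T(f,g)=fg$ if $T=1$, and $T(f,g)=bf'g+afg'$ if $T=b\la+a\mu$.

\begin{lemma}\label{lem:realize}
Let $T_1=\la-\mu,T_2,\dots$ be a sequence whose terms are $1$ or nonzero linear forms. Assume that each multiple of $\si$ is followed by a linear form that is not a multiple of $\si$. Let $\mathfrak g$ be a Lie algebra with a derivation $\partial$, and let $f\mapsto f_n$ be linear maps $O\to\mathfrak g$ commuting with $\partial$. Suppose that
\begin{itemize}
\item[(a)] $[f_1,g_n]=T_n(f,g)_{n+1}$, up to a nonzero scalar depending only on $n$;
\item[(b)] the $n$th map is injective, or it has kernel $F$ and $T_n=\mu$.
\end{itemize}
Then $(T_n)$ is the sequence of a Nottingham algebra.
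\end{lemma}

\begin{proof}
In $(\mathfrak g\otimes F[t])\rtimes F\partial$ take $x=\partial$ and $y=(\ee^{(q-1)})_1\otimes t$. For $T=b\la+a\mu$, the value $T(\ee^{(q-1)},\ee^{(j)})$ is $b\ee^{(q-2)}$ if $j=0$, is $(a-b)\ee^{(q-1)}$ if $j=1$, and is zero otherwise. For $T=1$ it is $\ee^{(q-1)}$ if $j=0$, and zero otherwise.

So the subalgebra generated by $x$ and $y$ is spanned by $x$ and the elements $(\ee^{(j)})_n\otimes t^n$, where $j=q-1$ is omitted when $T_{n-1}$ is a multiple of $\si$. The elements $1_n\otimes t^n$ with $T_n$ a multiple of $\mu$ are central. The quotient by them satisfies~\eqref{eq:rel} with the required parameters.
\end{proof}

From now on $r\ge1$ denotes a power of $p$. Let $V=F[\eta;r]$ be a second divided power algebra, with derivation $\partial_\eta$. Put $\xi=\eta^{(r-1)}$, so that $\xi\eta^{(i)}=0$ for $i>0$. Recall that commuting derivations $D_1,D_2$ of a commutative algebra define a Lie bracket $D_1u\,D_2v-D_2u\,D_1v$.

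For $\theta\in F$, let $\mathcal H(q,r,\theta)$ be the Nottingham algebra with
\[
\tau_{1+jr}=-1+j\theta\quad(j\ge0),\qquad\tau_n=\infty\quad\text{otherwise}.
\]
These are the algebras of~\cite[Theorem~4.1(a)--(d)]{ACM}. We give a construction that covers all our values of $q$.

Let $B$ be the group algebra of $(F,+)$, with basis $z^\alpha$ and derivation $E\colon z^\alpha\mapsto\alpha z^\alpha$. On $V\otimes B\otimes O$ use $D_1=z^{-1}(\partial_\eta+\xi z^{-\theta}E)$ and $D_2=\partial$. Then
\[
[zf,\eta^{(i)}z^\alpha g]=
\begin{cases}
-\eta^{(i-1)}z^\alpha f'g&\text{if }i>0,\\
\xi z^{\alpha-\theta}(fg'-\alpha f'g)&\text{if }i=0.
\end{cases}
\]
Lemma~\ref{lem:realize} applies with $f_1=zf$ and $f_{1+jr-i}=\eta^{(i)}z^{1-j\theta}f$, for $j\ge1$ and $0\le i<r$.

\section{The other families}\label{sec:other}

\subsection{The algebras $\mathcal T_q(M)$}
A \emph{marked algebra of maximal class} is a graded Lie algebra $M=\bigoplus_{n\ge1}M_n$ together with an ordered basis $X,Y$ of $M_1$, subject to the following conditions. The algebra is generated by $M_1$, and each $M_n$ with $n\ge2$ is one-dimensional and is centralized by $X$ or by $Y$. The underlying algebras are those of maximal class with at most two distinct two-step centralizers. They are classified in~\cite{CMN,CN}.

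Let $U_n$ span $M_n$. Following Young~\cite{You}, in $M\otimes O$ put
\[
f_1=X\otimes f'+Y\otimes f,\qquad f_n=U_n\otimes f\quad(n\ge2).
\]
Lemma~\ref{lem:realize} gives an algebra $\mathcal T_q(M)$. For $n\ge2$ it has $\tau_n=\infty$ if $[Y,M_n]=0$, and $\tau_n=*$ if $[X,M_n]=0$. This sequence determines the marked algebra $M$.

In the notation of~\cite{ACM} we obtain $\mathcal T_{q,2}(M)$ when $\tau_2=\infty$, and $\mathcal T_{q,1}(M)$ when $\tau_2=*$. The two markings of the metabelian algebra give $\mathcal L_{1,q}$ and the regular algebra with type sequence $(-1,\infty,\infty,\dots)$.

\subsection{The deflations $\mathcal N(q,r)$}
On $V\otimes O$ take $[u,v]=u\Delta v-v\Delta u$, where $\Delta=\partial_\eta+\xi\partial$. Then $[f,g]=\xi(fg'-f'g)$, and $[f,\eta^{(i)}g]=\eta^{(i-1)}fg$ for $i>0$. Take $f_1=f$ and $f_{1+jr-i}=\eta^{(i)}f$. We obtain Young's algebra $\mathcal N(q,r)$, with
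\[
\tau_{1+jr}=-1\quad(j\ge0),\qquad\tau_n=*\quad\text{otherwise}.
\]

\subsection{The soluble algebras $\mathcal L(q,r)$}
Let $A_i\in\mathfrak{gl}(V)$ be multiplication by $\eta^{(i)}$, and let $A_{-1}=0$. Then $[\partial_\eta,A_i]=A_{i-1}$. Regard $V$ as an abelian ideal of $\mathfrak{gl}(V)\ltimes V$. In $(\mathfrak{gl}(V)\ltimes V)\otimes O$ put
\begin{align*}
f_1&=A_{r-1}\otimes f+\partial_\eta\otimes f'+\eta^{(0)}\otimes f'',\\
f_n&=\eta^{(r+1-n)}\otimes f'-A_{r-n}\otimes f&&(2\le n\le r+1),\\
f_{1+jr-i}&=\eta^{(i)}\otimes f&&(j\ge2,\ 0\le i<r).
\end{align*}
Then
\[
[f_1,g_1]=\xi\otimes(fg''-f''g)-A_{r-2}\otimes(fg'-f'g)=(fg'-f'g)_2 .
\]
For $2\le n\le r$ we find
\[
[f_1,g_n]=\eta^{(r-n)}\otimes(f'g'+f''g)-A_{r-n-1}\otimes f'g=(f'g)_{n+1}.
\]
Finally, $[f_1,\eta^{(i)}\otimes g]$ equals $\eta^{(i-1)}\otimes f'g$ if $i>0$, and $\xi\otimes fg$ if $i=0$. In particular $[f_1,g_{r+1}]=(fg')_{r+2}$. So Lemma~\ref{lem:realize} gives an algebra $\mathcal L(q,r)$ with
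\[
\tau_1=-1,\qquad\tau_{1+r}=0,\qquad\tau_{1+jr}=*\quad(j\ge2),\qquad\tau_n=\infty\quad\text{otherwise}.
\]
It is soluble, because $\partial_\eta$ and the $A_i$ span a metabelian algebra. For $r=1$ it is Young's algebra $\mathcal L_{0,q}$.

\begin{rem}\label{rem:missing}
For $r>1$ the algebra $\mathcal L(q,r)$ contradicts~\cite[Theorem~6.1]{ACM}. Its diamond $L_{2q-1}$ is genuine, so by that theorem it would be regular or of the form $\mathcal T_{q,2}(M)$. It is not regular, since it has a genuine diamond in degree $(2r+2)(q-1)+2$. It is not $\mathcal T_{q,2}(M)$, since its consecutive genuine diamonds $L_{g_r}$ and $L_{g_{r+2}}$ are at distance $2q-2$. In $\mathcal T_{q,2}(M)$ such distances are $q-1$ or $2q-1$.

The reduction in~\cite[Section~6]{ACM} appeals to~\cite{AM22} for uniqueness when the earliest diamond of finite type after $L_q$ has degree $(r+1)(q-1)+1$. However, the uniqueness theorem of~\cite{AM22} assumes that this type is nonzero.
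\end{rem}

\subsection{The algebras $\mathcal E(q,r)$ in characteristic three}
Let $p=3$, so that $\partial^3$ is a derivation. On $V\otimes F[\ee;3q]$ use the bracket given by $D_1=\partial$ and $D_2=\partial_\eta+\xi\partial^3$, and let $\mathfrak g$ be the quotient by the constants. For $i>0$ and $0\le j<q$ we have
\[
[\ee^{(q)},\eta^{(i)}\ee^{(j)}]=\eta^{(i-1)}\ee^{(q-1)}\ee^{(j)},
\]
which vanishes unless $j=0$. For $1\le j\le q$ we have
\[
[\ee^{(q)},\ee^{(j)}]=\xi\bigl(\ee^{(q-1)}\ee^{(j-3)}-\ee^{(q-3)}\ee^{(j-1)}\bigr).
\]
This equals $-\xi\ee^{(q-3)}$ for $j=1$, equals $-\xi\ee^{(q-2)}$ for $j=2$, and vanishes for $j\ge3$.

Let $\mathcal E(q,r)$ be the subalgebra of $(\mathfrak g\otimes F[t])\rtimes F\partial$ generated by $x=\partial$ and $y=\ee^{(q)}\otimes t$. These formulas show that it satisfies~\eqref{eq:rel} and is a Nottingham algebra. Up to scalars and powers of $t$, the elements $u_2,u_3,\dots$ are as follows.

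If $r=1$, they all equal $\ee^{(q-2)}$. Then $P_n=\mu^2(\la-\mu)$ for all $n\ge2$, and the diamonds after $L_q$ follow at distance $q-3$.

If $r\ge3$, they run periodically through $\xi\ee^{(q-2)}$, $\eta^{(r-2)}\ee^{(q-1)},\dots,\eta^{(0)}\ee^{(q-1)}$. The type sequence then has period $r$, and repeats the block
\[
(-1,\,0,\,\underbrace{*,\dots,*}_{r-3},\,1).
\]
In particular, $\mathcal E(q,3)\cong\mathcal H(q,1,1)$.

\subsection{The algebra of type $A_2$}
In every odd characteristic there is a thin algebra $\mathcal A$ whose diamonds occur exactly in the degrees congruent to $\pm1$ modulo $6$; see~\cite{CMNS} and~\cite[Section~2]{AM07}. For $p=5$ it is a Nottingham algebra with $q=5$ and $k_2=3$.

\section{The classification}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F$ be a field of odd characteristic $p$, and let $q>3$ be a power of $p$. Every thin algebra over $F$ with second diamond $L_q$ is isomorphic to exactly one of the following, where $r$ is a power of $p$:
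\begin{itemize}
\item[(a)] $\mathcal H(q,r,\theta)$, with $r\ge1$ and $\theta\in F$;
\item[(b)] $\mathcal T_q(M)$, with $M$ a marked algebra of maximal class, taken up to isomorphism;
\item[(c)] $\mathcal N(q,r)$, with $r>1$;
\item[(d)] $\mathcal L(q,r)$, with $r\ge1$;
\item[(e)] if $p=3$, the algebra $\mathcal E(q,r)$, with $r=1$ or $r\ge9$;
\item[(f)] if $q=5$, the algebra $\mathcal A$.
\end{itemize}
\end{theorem}

All these algebras exist by Sections~\ref{sec:regular} and~\ref{sec:other}, and they have distinct sequences $(P_n)$. By Corollary~\ref{cor:determined}, it remains to show that no other sequence occurs.

Proposition~\ref{prop:local} gives $k_2=3$ or $k_2\le1$. The first case is settled by Proposition~\ref{prop:cubic} below. In the second case $L$ has a type sequence. If no $\tau_n$ with $n\ge2$ lies in $F$, then Proposition~\ref{prop:current} applies. Otherwise we use Propositions~\ref{prop:D1} and~\ref{prop:D2} when $\tau_2=\infty$, Propositions~\ref{prop:generic}--\ref{prop:three} when $\tau_2\in F$, and Proposition~\ref{prop:E} when $\tau_2=*$.

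\begin{prop}\label{prop:cubic}
If $k_2=3$, then either $p=3$ and $L\cong\mathcal E(q,1)$, or $q=5$ and $L\cong\mathcal A$.
\end{prop}

\begin{proof}
Suppose $P_n=\mu^2(2\la+\mu)$, so that $\gamma_n=-2$. By Proposition~\ref{prop:local}, $P_{n+1}$ can be cubic only if $-2=-1/2$, that is, only if $p=3$.

Suppose $P_{n+1}$ is not cubic. Then it is $1$ or $b\la+a\mu$ with $b\ne a$. By~\eqref{eq:P2} we have $P_{2,n}=\mu^2Q$, where $Q=-2$ or $Q=(b-a)\mu-2a\si$ respectively. Since $c_2=2$, the element $\mu^2Q\si^{c_{n+2}}$ of $\Lambda$ is divisible by $\la^2$. This is impossible if its degree is less than $q$. Hence $q=5$, the form $Q$ is linear, and $c_{n+2}=2$. The coefficient of $\la\mu^4$ then gives $2b-8a=0$, so $P_{n+1}=\la-\mu$. As $k_{n+2}\ge2$, the polynomial $P_{n+2}$ is cubic.

Thus $p=3$ or $q=5$, and in each case the sequence $(P_n)$ is unique.
\end{proof}

\begin{prop}\label{prop:current}
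If $\tau_n\in\{\infty,*\}$ for all $n\ge2$, then $L\cong\mathcal T_q(M)$ for some $M$.
\end{prop}

\begin{proof}
Here $c_n=0$ for all $n$, so~\eqref{eq:J} holds in $\Lambda$. Also $P_n\in\{\la,1\}$ for $n\ge2$.

We claim that $P_{m,n}$ is a constant for $m,n\ge2$. For $m=2$ this follows from~\eqref{eq:table}. If it holds for $m$, then the right side of $J(m,n)$ involves only $\la$. Comparing coefficients of $\la^{k_m}$ shows that $P_{m+1,n}(\nu,\mu)$ is constant.

So $[U_m,U_n]=P_{m,n}U_{m+n}$ defines a Lie algebra with basis $U_2,U_3,\dots$. Define linear maps $X,Y$ on it by $(\la X+Y)U_n=P_nU_{n+1}$. The identities $J(m,n)$ with $m,n\ge2$ say that $X$ and $Y$ are derivations. The identities $J(1,n)$ say that $XY-YX=\ad U_2$. Adjoining $X$ and $Y$, with $[X,Y]=U_2$, gives a marked algebra of maximal class $M$. The algebra $\mathcal T_q(M)$ has the same type sequence as $L$.
\end{proof}

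\section{A third diamond of infinite type}\label{sec:infinite}

In this section $T_2=\la$. Call $n\ge2$ \emph{special} if $T_n\ne\la$. We then normalize $T_n=b\la+\mu^k$, where either $k=1$, or $k=0$ and $b=0$. We call $k$ the \emph{order} of $n$. We assume that special indices exist, and let $N\ge3$ be the least one. Put
\[
W^0_{m,j}=(-1)^j\binom{m-1}{j},\qquad W^1_{m,j}=(-1)^j\left(\binom{m-1}{j}\mu+\binom{m-2}{j-1}\la\right).
\]
Pascal's rule gives
\begin{equation}\label{eq:pascal}
W^k_{m+1,j}(\la+\nu,\mu)=W^k_{m,j}(\nu,\mu)-W^k_{m,j-1}(\nu,\la+\mu).
\end{equation}
Note that $W^k_{m,0}=\mu^k$ and $W^k_{m,m-1}=(-1)^{m-1}\si^k$. Note also that $W^1_{m,1}\ne0$.

\begin{lemma}\label{lem:window}
Let $i\ge2$.
\begin{itemize}
\item[(a)] Let $2\le m\le N$. If the window of $R_{m,i}$ contains no special index, then $R_{m,i}=0$. If it contains just one, say $i+j$ of order $k$, then $R_{m,i}=W^k_{m,j}$.
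\item[(b)] If $i+j$, of order $k$, is the only special index in $[i,i+N]$, then $W^k_{N+1,j}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m=2$, part (a) is~\eqref{eq:table}. Suppose it holds for $m$, and that $[i,i+m]$ contains at most one special index. If that index is an endpoint, its $T$ multiplies a zero factor in $J(m,i)$. So by~\eqref{eq:pascal} the right side of $J(m,i)$ is $\la W^k_{m+1,j}(\la+\nu,\mu)$, or zero if there is no special index.

For $m<N$ we cancel $T_m=\la$ and obtain (a). For $m=N$ we set $\la=0$ and find $R_{N+1,i}=0$, which gives (b).
\end{proof}

\begin{lemma}\label{lem:gaps}
Each special index $n$, of order $k$, is followed by a next one $n+e$, with $3\le e\le N$. If $j\ge1$ and $e+j<N$, and $T_{n-j}=\dots=T_{n-1}=\la$, then $W^k_{e+j,j}=0$. If $k=1$ then $e=N-1$.
\end{lemma}

\begin{proof}
By induction on $n$ we have $T_{n-1}=\la$. Setting $\la=0$ in $J(2,n-1)$ gives $T_{n+1}(0,\nu+\mu)S_{n-1}(\nu,\mu)=0$. As $S_{n-1}\ne0$, it follows that $T_{n+1}=\la$. If $n+2$ were special of order $k'$, then setting $\la=0$ in $J(2,n)$ would give $2\mu^k\si^{k'}=0$. So $e\ge3$. Lemma~\ref{lem:window}(b) with $j=0$ gives $e\le N$.

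The second claim is $J(e+j,n-j)$ at $\la=0$. For $k=1$, taking $j=1$ in it shows $e\ge N-1$. Taking $j=1$ in Lemma~\ref{lem:window}(b) shows $e\ne N$.
\end{proof}

\begin{prop}\label{prop:D1}
If $N$ has order $0$, then every special index has order $0$.
\end{prop}

\begin{proof}
By antisymmetry, $R_{m,m}$ vanishes whenever it is a constant. If $N=2m-1$ then $R_{m,m}=W^0_{m,m-1}=\pm1$, which is impossible. So $N=2m-2$, and $R_{m,m}=W^0_{m,m-2}=\pm N/2$. Hence $p$ divides $N$.

Suppose $n$ has order $1$. By Lemma~\ref{lem:gaps} it is the only special index in $[n-2,n+N-2]$. But $W^1_{N+1,2}=\binom N2\mu+(N-1)\la\ne0$, contrary to Lemma~\ref{lem:window}(b).
\end{proof}

\begin{prop}\label{prop:D2}
If $T_N=b_1\la+\mu$, then $r=N-1$ is a power of $p$. Either $L\cong\mathcal H(q,r,b_1+1)$, or $b_1=0$ and $L\cong\mathcal L(q,r)$.
\end{prop}

\begin{proof}
\emph{The special indices.} The second special index is $2N-1$. So for $2\le i\le r$ we have $R_{r,i}=W^1_{r,N-i}$ and $R_{i,r}=W^1_{i,1}=-(i-1)\mu-\la$. By antisymmetry, the coefficient of $\mu$ in $R_{r,i}$ is $1$. Hence $(-1)^j\binom{r-1}{j}=1$ for $0\le j<r$. This says $(1-z)^r=1-z^r$, so $r$ is a power of $p$, and $r\ge3$.

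We show by induction that the gap $e$ after each special index $n$ equals $r$. By Lemma~\ref{lem:gaps} we may assume that $n$ has order $0$, and then the previous special index is $n-r$. As $W^0_{N+1,1}=-1$, Lemma~\ref{lem:window}(b) excludes $e=N$. If $e<r$, let $j$ be the highest power of $p$ dividing $e$. Then $e+j\le r$, and $\binom{e+j-1}{j}\equiv e/j\not\equiv0\pmod p$ by Lucas' theorem. This contradicts Lemma~\ref{lem:gaps}.

\emph{Their types.} Let $n$, $n'=n+r$ and $n''=n+2r$ be special, of orders $k,k',k''$. Write $T_n=b\la+\mu^k$ and $T_{n'}(\la,\nu+\mu)=\beta\la+\si^{k'}$. Thus $\beta=\tau_{n'}-1$ if $k'=1$, and $\beta=0$ otherwise. From $J(r,n)$ and Lemma~\ref{lem:window} we obtain
\[
R_{N,n}=\beta\mu^k-b\si^{k'},\qquad R_{N,n-1}=-k\la,\qquad R_{N,n+1}=-k'\la .
\]
So $J(N,n-1)$ and $J(N,n)$ read
\begin{align*}
(b_1\la+\nu)R_{N+1,n-1}(\la+\nu,\mu)&=-k\nu(\beta\la+\si^{k'})-\la\bigl(\beta(\la+\mu)^k-b\si^{k'}\bigr),\\
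(b_1\la+\nu)R_{N+1,n}(\la+\nu,\mu)&=\la\bigl(\beta\mu^k-b(\nu+\mu)^{k'}\bigr)+k'\nu(b\la+\mu^k).
\end{align*}
Setting $\la=0$ gives
\begin{equation}\label{eq:r2}
R_{r+2,n-1}=-k\si^{k'},\qquad R_{r+2,n}=k'\mu^k .
\end{equation}
Now substitute back. If $k=k'=1$ we find $\beta=b+b_1$, that is, $\tau_{n'}=\tau_n+b_1+1$. If $(k,k')=(1,0)$ we find $b=b_1=0$. If $(k,k')=(0,1)$ we find $\beta=b_1=0$.

This proves the proposition when $b_1\ne0$. When $b_1=0$, a change of order can only occur as $(\tau_n,\tau_{n'})=(0,*)$ or $(*,1)$. In particular, $\tau_{2r+1}$ is $1$ or $*$.

\emph{The case $b_1=0$ and $\tau_{2r+1}=1$.} Here $R_{r,r+2}=\si$. Suppose $(\tau_n,\tau_{n'})=(0,*)$. By~\eqref{eq:r2} we have $R_{r+2,n-1}=-1$ and $R_{r+2,n'-1}=0$. Also $R_{r,n'+1}=\si^{k''}$. Then $J(r,r+2,n-1)$ says that $\la+\nu$ divides $\si^{k''}$, which is false. So $*$ never occurs, and $L\cong\mathcal H(q,r,1)$.

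\emph{The case $b_1=0$ and $\tau_{2r+1}=*$.} Here $R_{r,r+2}=1$. Suppose $(\tau_n,\tau_{n'})=(*,1)$, so that $k''=1$. Then
\[
R_{r+2,n}=1,\qquad R_{r+2,n'}=\mu,\qquad R_{r,n}=1,\qquad R_{r,n'+2}=W^1_{r,r-2}=2\la+\mu .
\]
So $J(r,r+2,n)$ gives $R_{2r+2,n}=\la$. Now $J(2r+2,n)$ reads
\[
\la R_{2r+3,n}(\la+\nu,\mu)=\la\nu-R_{2r+2,n+1}(\nu,\la+\mu).
\]
Setting $\la=0$ gives $R_{2r+2,n+1}=0$. Then $R_{2r+3,n}(\la+\nu,\mu)=\nu$, which is impossible. So $\tau_{1+jr}=*$ for all $j\ge2$, and $L\cong\mathcal L(q,r)$.
\end{proof}

\section{A third diamond of finite type}\label{sec:finite}

In this section $T_2=b_2\la+\mu$ with $b_2\in F$.

\begin{prop}\label{prop:generic}
If $b_2\ne0$, then $L\cong\mathcal H(q,1,b_2+1)$.
\end{prop}

\begin{proof}
Put $\theta=b_2+1$ and $b_i=-1+(i-1)\theta$. Suppose $T_i=b_i\la+\mu$ for $i\le n+1$. (The sign of $T_1$ only changes the sign of both sides below.) Then $S_n(0,\mu)=b_2\mu$. Setting $\la=\nu=0$ in $J(2,n)$ gives
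\[
b_2T_{n+2}(0,\mu)=S_{n+1}(0,\mu).
\]
If $T_{n+2}=b\la+a\mu$, this says $b=ab_{n+2}$, as required.

Otherwise $T_{n+2}=1$, and $S_{n+1}=-b_{n+1}=b_2$. The right side of $J(2,n+1)$ must be divisible by $b_2\la+\nu$. If $T_{n+3}=1$ it equals $b_2$, which is impossible. If $T_{n+3}=b\la+a\mu$ it equals
\[
b_2(b\la+a\nu+a\mu)-(b-a)(\mu-b_2\la).
\]
Hence $b-a=ab_2=2b-a$, so $b=0$ and $b_2=-1$. But then $\theta=0$, and $b_{n+1}=-1\ne-b_2$, a contradiction.
\end{proof}

Now let $T_2=\mu$. Then $c_2-\delta_2=1$, so $\la$ divides every $S_n$ by Lemma~\ref{lem:exact}(a). By~\eqref{eq:table}, consecutive entries of the type sequence have one of the forms
\begin{equation}\label{eq:moves}
(b,b+1),\qquad(0,*),\qquad(*,*),\qquad(*,1).
\end{equation}
Moreover, for $n\ge2$ we have $S_n=-\tau_n\la$ if $\tau_n\in F$, and $S_n=0$ if $\tau_n=*$.

\begin{prop}\label{prop:zero}
If $b_2=0$ and $p>3$, then $L\cong\mathcal H(q,1,1)$ or $L\cong\mathcal L(q,1)$.
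\end{prop}

\begin{proof}
Let $\tau_3=1$, and suppose that $\tau_n$ is the first entry equal to $*$. Then $S_{n-2}=\la$ and $S_{n-1}=S_n=0$. So $J(2,n-2)$ and $J(2,n-1)$ give $R_{3,n-2}=1$ and $R_{3,n-1}=0$. Now $J(3,n-2)$ says that $\la+\nu$ divides $T_{n+1}(\la,\nu+\mu)$. This is false, as $T_{n+1}$ is $1$ or $\si$. Hence $L\cong\mathcal H(q,1,1)$.

Let $\tau_3=*$, so that $S_3=0$. Suppose $(\tau_{n-1},\tau_n)=(*,1)$ for some $n$. Then $S_{n-1}=0$, $S_n=-\la$ and $S_{n+2}=-3\la$. So $J(2,n-1)$ gives $R_{3,n-1}=1$, and $J(2,3,n-1)$ reads $0=-3\la$. As $p>3$, we conclude that $L\cong\mathcal L(q,1)$.
\end{proof}

\begin{prop}\label{prop:three}
If $b_2=0$ and $p=3$, then $L\cong\mathcal L(q,1)$, or $L\cong\mathcal E(q,r)$ for some $r\ge3$.
\end{prop}

\begin{proof}
In this proof call $n>1$ special if $\tau_n=-1$. By~\eqref{eq:moves}, each special $n$ has $(P_{n-1},P_n,P_{n+1})=(1,\mu(\mu-\la),\mu)$. All other $P_i$ with $i\ge3$ equal $1$. Special indices are at distance at least three. If there are none, then $L\cong\mathcal L(q,1)$. Otherwise let $N\ge4$ be the least one.

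We change normalization in~\eqref{eq:R}, taking $\delta_n=1$ exactly when $P_n=\mu$. The identities below have degree at most $4$, and $q\ge9$, so Lemma~\ref{lem:exact} applies. Now $T_1=\la^2-\mu^2$. For special $n$ we have $T_n=\Theta=\mu(\mu^2-\la^2)$, and all other $T_n$ equal $1$. In characteristic three,
\[
\Theta(\la,\nu+\mu)=\si(\si^2-\la^2).
\]
Hence $J(1,i)$ gives $S_n=\mu$ and $S_{n-1}=-\si$ for special $n$, and $S_i=0$ for all other $i\ge2$. By~\eqref{eq:pascal}, Lemma~\ref{lem:window}(a) holds here with $k=1$. The proof is the same, without the factor $\la$.

Let $n$ be special, and let $n+e$ be the next special index. Suppose $e\ge N$, or that there is no next one. Then the right side of $J(N,n-1)$ is the nonzero linear form $W^1_{N+1,1}(\la+\nu,\mu)$. It is not divisible by $\Theta(\la,\nu)$, so this is impossible.

Suppose $e\le N-2$. The right side of $J(e,n)$ is
\[
\si\mu\bigl(\si^2-\la^2+(-1)^e(\mu^2-\la^2)\bigr),
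\]
and it must be free of $\la$. So $e$ is odd, and $R_{e+1,n}=\si\mu(\si^2-\mu^2)$. The right side of $J(e+1,n)$ is then
\[
\mu(\si-\la)\bigl((\si-\la)^2-\mu^2\bigr)-\mu(\mu^2-\la^2)\bigl(\la+\mu+(e-1)\si\bigr).
\]
This too must be free of $\la$. But its coefficient of $\la^2$ is $\mu(\mu+(e-1)\si)\ne0$.

Therefore all gaps equal $r=N-1$. The first paragraph of the proof of Proposition~\ref{prop:D2} applies verbatim, and shows that $r$ is a power of $3$. So $L\cong\mathcal E(q,r)$.
\end{proof}

\section{A long second chain}\label{sec:long}

In this section $T_2=1$. Call $n\ge2$ \emph{special} if $T_n$ is linear.

\begin{lemma}\label{lem:isolated}
If $T_{n-1}=1$, then $T_n$ is not a multiple of $\si$. We have $T_3=1$. If $n$ is special and $T_{n-2}=T_{n-1}=1$, then $T_{n+1}=1$.
\end{lemma}

\begin{proof}
Suppose $T_{n-1}=1$, $T_n=b\la+a\mu$ and $T_{n+1}=b'\la+a'\mu$. The right side of $J(2,n-1)$ is
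\[
(b-a)\bigl((b'-a')\la+a'\si\bigr)-a(b'-a')(\la+\mu)+a'b\si .
\]
It is free of $\la$, so
\begin{equation}\label{eq:two}
(b-2a)(b'-a')=0.
\end{equation}
A multiple of $\si$ is always followed by a linear form with $b'\ne a'$, so the first claim follows. The constant $S_2$ vanishes by antisymmetry, and then~\eqref{eq:table} gives $T_3=1$.

For the last claim, suppose also that $T_{n-2}=1$, and keep the assumption that $T_{n+1}$ is linear. We have $S_2=0$ and $S_{n-1}=b-a\ne0$. So $J(2,2,n-1)$ says that $S_{n+1}$ is a constant or a multiple of $\si$. If $T_{n+2}=b''\la+a''\mu$, this means $a'(b''-a'')=0$. In particular $T_{n+1}$ is not a multiple of $\si$. By~\eqref{eq:two} we may therefore take $T_n=2\la+\mu$.

The right side of $J(2,n)$ is
\[
T_{n+2}(\la,\si-\la)\bigl((b'-a')\mu-2a'(\si-\la)\bigr)-(2\la+\mu)S_{n+1},
\]
and it is free of $\la$. If $T_{n+2}$ is linear, the coefficient of $\la\mu$ gives $b''=a''$. So we may write $T_{n+2}=\si^k$ with $k\in\{0,1\}$, and then $S_{n+1}=-b'\si^k$. The coefficient of $\la$ now gives $a'+b'=0$, so we may take $T_{n+1}=\mu-\la$.

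From the identities $J(2,i)$ and $J(3,i)$ we find
\begin{gather*}
R_{3,n-2}=-1,\qquad R_{3,n-1}=3\la+5\mu,\qquad R_{3,n}=-\si^k(2\la+5\mu),\\
R_{4,n-2}=-(4\la+6\mu),\qquad R_{4,n-1}=\si^k(5\la+10\mu).
\end{gather*}
So the right side of $J(4,n-2)$ is $-\si^k(10\la+9\nu+16\mu)$. It is not a polynomial in $\la+\nu$ and $\mu$, so $T_4\ne1$. It does not vanish at $\la=\nu=0$, so $T_4$ is not linear. This is a contradiction.
\end{proof}

Assume that special indices exist, and let $N\ge4$ be the least one. For a special $n$ with $T_{n-1}=1$ we normalize
\[
T_n=\la+a\si=b\la+a\mu,\qquad b=a+1 .
\]
Type $\infty$ corresponds to $a=0$, and type $-1$ to $a=-1/2$. Let $C_{m,j}$ be the coefficient of $z^j$ in $(1-z)^{m-2}(z-b)$. Thus $C_{m+1,j}=C_{m,j}-C_{m,j-1}$, and
\begin{gather*}
C_{m,0}=-b,\qquad C_{m,m-1}=(-1)^m,\\
C_{m+1,1}=mb-a,\qquad C_{m+1,m-1}=(-1)^m(m+a).
\end{gather*}
The proof of Lemma~\ref{lem:window} carries over, and gives the following for $i\ge2$ and $2\le m\le N$.
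\begin{itemize}
\item[(A)] If the window of $R_{m,i}$ contains no special index, then $R_{m,i}=0$. If $n=i+j$ is the only one, then $R_{m,i}=C_{m,j}$.
\item[(B)] If $n=i+j$ is the only special index in $[i,i+N]$, then $C_{N+1,j}=0$. Indeed, by $J(N,i)$ this constant is divisible by $T_N(\la,\nu)$.
\end{itemize}

Apply (A) with $n=N$ to the constants $R_{m,m}$, which vanish by antisymmetry. If $N=2m-1$ we would get $C_{m,m-1}=0$. So $N=2m-2$ is even, and $C_{m,m-2}=0$. This says that
\begin{equation}\label{eq:first}
a=-N/2\qquad\text{for }n=N.
\end{equation}
Let $\Phi_i$ be the coefficient of $z^i$ in $(1-z)^{N-1}(1-bz)$. As $N$ is even, $\Phi_i=-C_{N+1,N-i}$.

\begin{lemma}\label{lem:pair}
Let $n$ be special, with $T_{n-2}=T_{n-1}=1$. Then there is a next special index $n'=n+e$, and $2\le e\le N$. With $T_{n'}=\la+a'\si$, the following hold.
\begin{itemize}
\item[(a)] If $e=N$, then $Nb=a$ and $ba'+a=0$.
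\item[(b)] If $e<N$, then $b=0$ or $e$ is odd.
\item[(c)] If $e$ is odd and $e<N-1$, then $eb=2a$ and $b(e+2a')=0$.
\item[(d)] If $e=N-1$, then $a'=Na$.
\item[(e)] If $e<N$ and $T_i=1$ for $n'-N\le i<n$, then $a'\Phi_e=-a$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:isolated} gives $e\ge2$. If $e\ge N$, then (B) gives $C_{N+1,1}=Nb-a=0$. If $e>N$, or if there is no next special index, it also gives $b=0$. These two conditions are incompatible with $b=a+1$, so $e\le N$.

By (A), the right side of $J(e,n)$ is
\[
-b(\la+a'\si)-(-1)^e(b\la+a\mu).
\]
For $e=N$ it vanishes at $\la=\nu=0$, which completes (a). For $e<N$ it is free of $\la$. This gives (b), and also
\begin{equation}\label{eq:start}
R_{e+1,n}=(-1)^{e+1}a\mu-ba'\si .
\end{equation}

Let $e$ be odd. Then $e\ge3$, so $T_{n'+1}=1$ by Lemma~\ref{lem:isolated}. The right sides of $J(e+1,n-1)$ and $J(e+1,n)$ are
\begin{gather*}
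(\la+a'\si)(eb-a)+ba'\si-a(\la+\mu),\\
a\mu-ba'(\si-\la)+(e+a')(b\la+a\mu).
\end{gather*}
If $e<N-1$, both are free of $\la$, which gives (c). If $e=N-1$, the second vanishes at $\la=\nu=0$, which gives (d).

For (e), we claim that
\[
R_{m,n'+1-m}=(-1)^ma\mu+a'C_{m,m-1-e}\,\si\qquad(e<m\le N).
\]
For $m=e+1$ this is~\eqref{eq:start}. If it holds for $m$, then the right side of $J(m,n'-m)$ at $\la=0$ is
\[
(-1)^{m+1}a\mu+a'C_{m+1,m-e}(\nu+\mu).
\]
For $m<N$ this is the inductive step. For $m=N$ it must vanish at $\nu=0$, which gives (e).
\end{proof}

\begin{prop}\label{prop:E}
Either $\tau_n=\infty$ for every special $n$, or $L\cong\mathcal N(q,r)$ for some $r>1$.
\end{prop}

\begin{proof}
Suppose first that $a=0$ for $n=N$. Whenever $a=0$ and $b=1$, parts (a)--(d) of Lemma~\ref{lem:pair} give $e\ge3$ and $a'=0$. By induction, every special index has type $\infty$.

Now let $a\ne0$ for $n=N$. By~\eqref{eq:first}, $p$ does not divide $N$, and $b=1-N/2$. We determine the least $i\ge2$ with $\Phi_i\ne0$, and call it $e^*$.
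\begin{itemize}
\item If $N\equiv1\pmod p$, then $e^*$ is the highest power of $p$ dividing $N-1$.
\item If $N\equiv2\pmod p$, then $b=0$, and $e^*$ is the highest power of $p$ dividing $N-2$.
\item Otherwise $p>3$. Here $\Phi_2=0$ and $\Phi_3=N(N-1)(N-2)/12\ne0$, so $e^*=3$.
\end{itemize}
In each case $e^*$ is odd and less than $N$. By (B) we have $\Phi_i=0$ for $2\le i<e$, so $e\le e^*$. Lemma~\ref{lem:pair}(e) gives $\Phi_e\ne0$. Hence $e=e^*$.

Consider the third case. If $N=4$, then $a=-2$ and $\Phi_3=2$, and $a'=-8$ by (d). If $N>4$, then (c) gives $a=-3$ and $a'=-3/2$, so that $N\equiv6$ and $\Phi_3=10$. Either way (e) says $18=0$, contrary to $p>3$.

So $e$ is a power of $p$. If $e<N-1$, then (c) gives $a=0$, which we have excluded. Therefore $r=N-1=e$ is a power of $p$, and $a=-1/2$.

Finally, suppose that the special indices up to $n$ are those congruent to $1$ modulo $r$, and that they all have $a=-1/2$. Then $Nb\ne a$, so $e<N$. The $\Phi_i$ are the coefficients of $(1-z^r)(1-z/2)$. So (e) forces $e=r$ and $a'=a$. By induction, $L\cong\mathcal N(q,r)$.
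\end{proof}

\section{General calculations}\label{sec:gc}

It remains to prove Propositions~\ref{prop:local} and~\ref{prop:linear}. In this section $J$ refers to the congruence~\eqref{eq:J}. We need a consequence of Lucas' theorem:
\begin{equation}\label{eq:lucas}
\text{if $k\ge3$, then }\binom kj\not\equiv0\pmod p\text{ for some odd }j\ge3 .
\end{equation}
For odd $k$ take $j=k$. For even $k$ take $j=k-p^a$, where $p^a$ is the highest power of $p$ dividing $k$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $h=k_n$, $k=k_{n+1}$, $\gamma=\gamma_n$ and $\gamma'=\gamma_{n+1}$. Use the variables $\mu$, $\si$ and $z=(\nu-\la)/2$. Put $\rho=(\mu+\si)/2$ and $u=\nu+\mu=\rho+z$. Then $J(1,n)$ reads
\[
-2z\,P_{2,n}(\si-\mu,\mu)\equiv G(z)-G(-z),\qquad G=(u^k+\gamma'\si u^{k-1})(\mu^h+\gamma u\mu^{h-1}).
\]
Write $G=\sum G_jz^j$. Then $G_j\in(\mu^q,\si^{d_{n+2}})$ for all odd $j$ with $3\le j<q$.

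First, $k_n\le q-2$ for all $n$. Indeed, if $h\le q-2$ and $k=q-1$, then $G_{q-2}\equiv-\mu^{h+1}/2\pmod\si$, which is not allowed. Hence $s_{n+2}\ge s_{n+1}+2$ and $d_n\ge2$ for all $n$. In particular $[y,u_{n+1}]=0$ in $L$.

Suppose $L_{s_{n+1}}$ is a genuine diamond. The next component is one-dimensional, so $\partial$ kills some nonzero element of the diamond. By the covering property $y$ does not centralize the diamond, and so $[y,\partial w_n]\ne0$. Thus $\gamma_n\ne0$. The converse holds by our choice of $\gamma_n$.

Now assume inductively that $h\le3$. For $j\ge3$ the polynomial $G_j$ has degree at most $k<q$. So for odd $j\ge3$ it is divisible by $\si^2$ in $F[\mu,\si]$.

If $\gamma=0$, then $G_j\equiv\binom kj\mu^h\rho^{k-j}\pmod\si$. By~\eqref{eq:lucas} this gives $k\le2$, which is (a).

Let $\gamma\ne0$ and $k\ge2$. We divide $G$ by $\mu^{h-1}$, so that
\[
G=\gamma u^{k+1}+(\mu+\gamma\gamma'\si)u^k+\gamma'\mu\si u^{k-1}.
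\]
Since $G_{k+1}=\gamma\ne0$, the integer $k$ is odd. The linear form $G_k=\gamma(k+1)\rho+\mu+\gamma\gamma'\si$ must then vanish. This gives $\gamma(k+1)=-2$ and $\gamma\gamma'=1$. The middle coefficient of $G$ is therefore $2\rho$, and
\[
G_j=\alpha_j\rho^{k+1-j}+\gamma'\binom{k-1}{j}\mu\si\rho^{k-1-j}
\]
for certain scalars $\alpha_j$. For odd $j\ge3$, divisibility by $\si^2$ forces first $\alpha_j=0$, and then $\binom{k-1}{j}\equiv0$. By~\eqref{eq:lucas} we get $k=3$. Hence $\gamma=-1/2$ and $\gamma'=-2$, which is (b).

In all remaining cases $G(z)-G(-z)=2G_1z$ holds exactly. So we may take $P_{2,n}=-G_1$, and setting $\nu=0$ gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose not. Let $n+2$ be the least index such that either $k_{n+2}=3$, or $k_{n+2}=2$ and $P_{n+1}\ne1$. Then $n\ge1$. By minimality, Proposition~\ref{prop:local} and~\eqref{eq:P2}, one of the following holds:
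\begin{align*}
&\text{(I)}&P_{n+1}&=\mu^i(\la-\mu),&P_{n+2}&=\mu^2(2\la+\mu),&P_{2,n+1}&=-\mu^i\la^2(\la+2\mu);\\
&\text{(II)}&P_{n+1}&=\mu^{i+1},&P_{n+2}&=\mu(\la+a'\si),&P_{2,n+1}&=\mu^{i+1}(\mu-a'\si).
\end{align*}
Here $i\in\{0,1\}$, and $i=1$ only if $P_n=1$.

Use the variables $\la,\mu,\si$, and write the right side of $J(2,n)$ as $\mu^{c_n}H$ with $H=\sum H_j\la^j$. The left side is $P_2(\la,\nu)P_{3,n}(\si-\mu,\mu)$, which has degree at most one in $\la$. Hence $\mu^{c_n}H_3\in(\mu^q,\si^3)$. Recall that $c_n\le2$.

Suppose first that $\ell_n=b\la+a\mu$, so that $b\ne0$ and $i=0$. In cases (I) and (II) respectively, we find
\begin{align*}
H&=(2a\mu+b\si-b\la)(\si-\la)^2(\si+\la)+(b\la+a\mu)(\si-\mu-\la)^2(\si+\mu+\la),\\
H&=(b\la-a\mu-b\si)(\si-\la)(\la+a'\si)-(b\la+a\mu)(\la+\mu)(\la+\mu-a'\si).
\end{align*}
So $H_3=b\si+3(a+b)\mu$ or $H_3=-2b$, and both are impossible. When $i=1$ the same formulas hold with $a=b=1$, so that case is impossible too.

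There remains the case $\ell_n=1$ and $i=0$. In cases (I) and (II) respectively,
\begin{align*}
H&=2(\si-\la)^2(\si+\la)+(\si-\mu-\la)^2(\si+\mu+\la),\\
H&=-(\si-\la)(\la+a'\si)-(\la+\mu)(\la+\mu-a'\si).
\end{align*}
In (I) we have $H_3=3$, so $p=3$ and $q\ge9$. Thus in both cases $\deg H<d_{n+3}$ and $c_n+\deg H<q$. Consequently, a homogeneous polynomial in $\mu,\si$ of degree at most $\deg H$ vanishes if its product with $\mu^{c_n}$ lies in $(\mu^q,\si^{d_{n+3}})$.

If $P_2=1$, it follows that $H_1=0$. If $P_2=b\la+a\mu$, then $b\ne a$ and $P_2(\la,\nu)=(b-a)\la+a(\si-\mu)$. It follows that $(b-a)H_0=a(\si-\mu)H_1$, so $H_0$ vanishes at $\si=\mu$.

Neither conclusion holds. In (I), at $\si=\mu$ we have $H_1=-2\mu^2$ and $H_0=2\mu^3$. In (II) we have $H_1=(2a'-1)\si-2\mu$, while $H_0=-\mu^2$ at $\si=\mu$. This contradiction proves the proposition, and completes the proof of Theorem~\ref{thm:main}.
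\end{proof}

\end{document}
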